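\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\rk}{\operatorname{VD}_*}
\newcommand{\CB}{\operatorname{CB}_*}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\WU}{\mathsf{WMSO{+}U}}
\newcommand{\seg}[2]{\langle #1,#2\rangle}
\newcommand{\cond}[1]{/\mathord{\sim_{#1}}}

\title{The Rank of $\omega$-Tree-Automatic Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

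\begin{document}

\maketitle

\begin{abstract}
Huschenbett showed that tree-automatic linear orderings have $\FC$-rank below $\omega^\omega$. We determine the possible ranks for automata on infinite trees: the $\FC$-ranks of $\omega$-tree-automatic linear orderings are exactly the ordinals below $\omega^\omega$ together with $\omega_1$. The orderings may be uncountable and their presentations need not be injective. We further prove that the rank can be computed from a presentation, and that it is below $\omega^k$ for presentations of branching complexity at most $k\geq1$.
\end{abstract}

\section{Introduction}

Delhomm\'e \cite{Del04} identified the tree-automatic ordinals as those below $\omega^{\omega^\omega}$. For general linear orderings, the $\FC$-rank is finite in the string-automatic case, by Khoussainov, Rubin, and Stephan \cite{KRS05}, and below $\omega^\omega$ in the tree-automatic case, by Huschenbett \cite{Hus13} and, independently, Jain, Khoussainov, Schlicht, and Stephan \cite{JKSS16}. Less is known when elements are named by infinite trees. Finkel and Todor\v{c}evi\'c \cite{FT13} extended Delhomm\'e's theorem to ordinals with an injective $\omega$-tree-automatic presentation and asked about non-injective ones. We treat arbitrary $\omega$-tree-automatic linear orderings. The bound $\omega^\omega$ fails for them, but there is only one exceptional value: their $\FC$-ranks are precisely the ordinals below $\omega^\omega$ and $\omega_1$ (Theorem~\ref{thm:main}). As tree-automatic orderings are countable, this contains the bound of \cite{Hus13}. On the way, we show that scatteredness is a regular property of the parameter in every regular family of linear orderings (Theorem~\ref{thm:scattered}). We also obtain the bound $\omega^k$ for branching complexity $k$ (Corollary~\ref{cor:branching}). Finally, we give an algorithm which computes the exact rank (Theorem~\ref{thm:compute}).

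The proofs build on Delhomm\'e's decomposition technique, on the tame boxes of \cite{Hus13}, and on the counting argument of \cite{KRS05}. Kartzow and Schlicht \cite{KS13} used these tools for finitely supported words with an oracle. To handle non-injective presentations, we adapt an argument of Kaiser, Rubin, and B\'ar\'any \cite{KRB08} for $\omega$-words. A dichotomy of a similar shape, for a different rank, was found by Niwi\'nski, Parys, and Skrzypczak \cite{NPS25}. Our algorithm relies on a decidability theorem of Boja\'nczyk \cite{Boj14}.

\section{$\omega$-Tree-Automatic Presentations}

This section fixes the notation for infinite trees and presentations (cf.~\cite{Blu99,FT12}).

A \emph{node} is a word over $\{0,1\}$, and $\preceq$ is the prefix relation. A \emph{binary tree} is a prefix-closed set $S$ of nodes, and $S\res u=\{v\mid uv\in S\}$. A \emph{tree domain} is a finite binary tree $D$, and $\partial D$ is the set of minimal nodes outside $D$. For $u\preceq v$, the \emph{segment} $\seg uv$ consists of the nodes which have $u$ but not $v$ as a prefix. Branches are always infinite. We write $\pi_n$ for the node of length $n$ on a branch $\pi$. The siblings of $\pi_1,\pi_2,\dotsc$ are the \emph{side nodes} of $\pi$.

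Let $[S]$ be the compact space of branches contained in a binary tree $S$, and $[S]^{(d)}$ its $d$-th Cantor-Bendixson derivative. The \emph{branching complexity} $\CB(S)$ is the least $d\in\Nat$ with $[S]^{(d)}=\emptyset$, or $\infty$ if there is none. Thus $\CB(S)=0$ means that $S$ is finite, and $\CB(S)\leq d+1$ means that $[S]^{(d)}$ is finite. We have $\CB(S\cup S')=\max\{\CB(S),\CB(S')\}$. Moreover, $\CB(S\res u)>d$ holds precisely if $u$ lies on a branch from $[S]^{(d)}$.

\begin{lemma}\label{lem:cut}
If $\CB(S)\leq d+1$, there is a tree domain $D\subseteq S$ with the following property. For each $v\in\partial D$, either $\CB(S\res v)\leq d$, or there is a branch $\pi\subseteq S\res v$ with $\CB(S\res vw)\leq d$ for all side nodes $w$ of $\pi$.
\end{lemma}

\begin{proof}
Choose $m$ such that distinct branches from $[S]^{(d)}$ have distinct nodes of length $m$. Let $D$ consist of the nodes of $S$ of length less than $m$.
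\end{proof}

For a finite alphabet $\Sigma$, a \emph{$\Sigma$-tree} is a map $t\colon\{0,1\}^\star\to\Sigma$. Its subtree at $u$ is $t\res u$, and $t[u/s]$ results from replacing this subtree by $s$. Tuples of trees are regarded as trees over the product alphabet. A relation on trees is \emph{regular} if a nondeterministic parity tree automaton recognises it. By Rabin's theorem \cite{Rab69}, these are effectively the relations definable in monadic second order logic $\MSO$, and their emptiness is decidable.

A \emph{linear preordering} is a transitive relation $\leq$ such that $x\leq y$ or $y\leq x$ for all $x,y$ in its field. We write $x\equiv y$ if both hold and $x<y$ if only the first holds. Notions such as scattered, countable, and rank refer to the quotient by $\equiv$. Embeddings preserve and reflect $\leq$. We often denote a preordering by its field, and subsets carry the induced preordering.

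\begin{definition}
An \emph{$\omega$-tree-automatic presentation} of a linear ordering $\struct A$ is an automaton recognising a linear preordering on trees whose quotient is isomorphic to $\struct A$. A \emph{regular family} is a regular ternary relation $R$ such that $R_p=\{(x,y)\mid(p,x,y)\in R\}$ is a possibly empty linear preordering for each tree $p$. The $R_p$ are its \emph{members}.
\end{definition}

\noindent This agrees with the usual notion of a presentation, because the set of names and the relation $\equiv$ are definable from $\leq$. Each presentation yields the \emph{interval family}, whose parameters are pairs $(a,b)$ of trees and whose members are the sets $(a,b]=\{x\mid a<x\leq b\}$.

\section{The Decomposition Technique}

In this section, we decompose the members of a regular family along finite trees, along infinite anti-chains, and along branches. None of the orderings is assumed to be countable.

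\subsection{The $\FC$-rank and the $\rk$-rank}

Let $A$ be a linear preordering. It is \emph{scattered} if $\Rat$ does not embed into it. Its iterated finite condensations are defined as follows. The relation $\sim_0$ is $\equiv$. We put $x\sim_{\alpha+1}y$ if only finitely many $\sim_\alpha$-classes lie between $x$ and $y$, and we take unions at limits. The \emph{$\FC$-rank} $\FC(A)$ is the least ordinal at which this sequence becomes constant. For instance, $\FC(\omega^\alpha)=\alpha$ (cf.~\cite{Ros82}).

We write $X\ll Y$ if $x<y$ for all $x\in X$ and $y\in Y$.

\begin{definition}
We put $\rk(A)\geq0$ if $A\neq\emptyset$. We put $\rk(A)\geq\alpha+1$ if for every $n$ there are subsets $A_1\ll\dotsb\ll A_n$ with $\rk(A_i)\geq\alpha$. For a limit $\lambda$, we put $\rk(A)\geq\lambda$ if $\rk(A)\geq\alpha$ for all $\alpha<\lambda$. The \emph{rank} $\rk(A)$ is the largest such ordinal, with the value $-1$ if $A$ is empty and $\infty$ if all ordinals qualify.
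\end{definition}

\noindent By (2) below, this extends the $\rk$-rank of non-empty countable scattered orderings used in \cite{KRS05,Hus13}.

\begin{lemma}\label{lem:rank}
Let $A$ be a linear preordering.
\begin{enumerate}
\item $\rk(B\cup C)=\max\{\rk(B),\rk(C)\}$ for $B,C\subseteq A$.
\item For $x\leq y$ we have $x\sim_\alpha y$ iff $\rk(x,y]<\alpha$. Moreover, $\rk(A)>\alpha$ iff $A\cond\alpha$ is infinite.
\item $A$ is scattered iff $\rk(A)<\infty$. If $\rk(A)<\omega_1$, then $A$ is countable.
\item If $\alpha<\rk(A)<\infty$, then some interval $(x,y]$ has rank $\alpha$.
\item $\FC(A)=\sup\{\rk(x,y]+1\mid x<y\text{ and $(x,y]$ is scattered}\}$.
\item For $\beta\geq1$ we have $\rk(A)\geq\alpha+\beta$ iff $\rk(A\cond\alpha)\geq\beta$.
\item A sum of preorderings of rank at least $\alpha$, indexed by an ordering of rank at least $\beta$, has rank at least $\alpha+\beta$.
\end{enumerate}
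\end{lemma}

\begin{proof}
The rank is monotone under inclusion. Statements (1) and (7) follow by induction from the definition, using the pigeonhole principle for (1).

We prove (2) by induction on $\alpha$. Assume its first claim for $\alpha$ and let $I$ be convex. If $I$ meets infinitely many $\sim_\alpha$-classes, it contains arbitrarily many disjoint intervals of rank at least $\alpha$. Conversely, if $A_1\ll\dotsb\ll A_{2n+1}$ are subsets of $I$ of rank at least $\alpha$, then points from $A_1,A_3,\dotsc,A_{2n+1}$ lie in distinct $\sim_\alpha$-classes. Hence $\rk(I)>\alpha$ iff $I$ meets infinitely many classes. This gives the second claim for $\alpha$ and the first for $\alpha+1$. At $0$ and at limits the first claim is immediate.

Clearly, $\rk(\Rat)=\infty$. If $A$ is scattered, so is $A\cond\alpha$, which therefore has at most one element or two adjacent elements. For $\alpha=\FC(A)$ the latter is impossible, so $\rk(A)\leq\FC(A)$. For $\alpha<\rk(A)$ the latter holds, which proves (4). By induction, all $\sim_\alpha$-classes are countable when $\alpha$ is countable, which completes (3). Finally, (5) and (6) follow from (2) and $A\cond{\alpha+\gamma}\cong(A\cond\alpha)\cond\gamma$.
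\end{proof}

\subsection{Boxes}

We use the following variant of the tame box augmentations from \cite{Hus13}.

\begin{definition}
A \emph{box} is a linear preordering on a product $A_1\times\dotsb\times A_n$ of non-empty sets with the following property. There are colourings $c_i$ of $A_i^2$ by finitely many colours, each constant on the diagonal, such that the truth of $\bar x\leq\bar y$ depends only on the colours $c_i(x_i,y_i)$.
\end{definition}

\noindent Fixing some coordinates induces a box on the others, which does not depend on the fixed values. In particular, each \emph{factor} $A_i$ is a linear preordering, and the box is strictly monotone in each coordinate. Shrinking the factors gives a box again.

Let $\oplus$ denote the natural sum of ordinals, with $\infty$ absorbing, and let $\gamma\otimes n$ be the natural sum of $n$ copies of $\gamma$. The next inequality is proved in \cite{Hus13} for boxes already known to be countable and scattered. We need it without these assumptions, and adapt the Ramsey argument given there.

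\begin{proposition}\label{prop:box}
Every box satisfies $\rk(A_1\times\dotsb\times A_n)\leq\rk(A_1)\oplus\dotsb\oplus\rk(A_n)$.
\end{proposition}

\begin{proof}
By grouping factors, it suffices to show that a box $A\times B$ with $\rk(A)\leq\alpha$ and $\rk(B)\leq\beta$ has rank at most $\alpha\oplus\beta$, for ordinals $\alpha$ and $\beta$. We use induction on $\alpha\oplus\beta$. By Lemma~\ref{lem:rank}\,(1,2), we may assume that $A$ is a single $\sim_\alpha$-class and $B$ a single $\sim_\beta$-class. After splitting each at a point, we may further assume that each has a distinguished least or greatest element, its \emph{end point}.

\subparagraph*{Base case.} $\alpha=0$ or $\beta=0$.\\
One factor is a single $\equiv$-class, so the box has the same quotient as the other factor.

\subparagraph*{Inductive step.} $\alpha,\beta>0$.\\
Suppose that $\rk(A\times B)>\alpha\oplus\beta$ and take subsets $C_0\ll C_1$ of rank at least $\alpha\oplus\beta$. A closed interval $I$ between the end point of $A$ and any element has rank below $\alpha$. Likewise, such an interval $J$ of $B$ has rank below $\beta$. By induction, neither $C_0$ nor $C_1$ is contained in $(I\times B)\cup(A\times J)$. Hence there are points $z_m=(a_m,b_m)\in C_{m\bmod2}$, for $m\in\Nat$, such that both $(a_m)$ and $(b_m)$ are strictly monotone. Since $z_0<z_1>z_2$, the two sequences have opposite directions. By symmetry, let $(a_m)$ increase and $(b_m)$ decrease.

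Ramsey's theorem gives an infinite $H\subseteq\Nat$ on which the colours of $(a_i,a_j)$ and of $(b_i,b_j)$ are constant for $i<j$. Thus the inequality $(a_i,b_k)\leq(a_j,b_\ell)$ either holds for all $i<j$ and $k<\ell$ in $H$, or fails for all of them. In the first case, choose $k\leq m\leq i<j\leq m'\leq\ell$ with $m$ odd and $m'$ even. Then
\[
z_m\leq(a_i,b_k)\leq(a_j,b_\ell)\leq z_{m'}\,.
\]
In the second case, choose $i\leq m\leq k<\ell\leq m'\leq j$ with $m$ even and $m'$ odd. Then
\[
z_m\geq(a_i,b_k)>(a_j,b_\ell)\geq z_{m'}\,.
\]
Both contradict $C_0\ll C_1$.
\end{proof}

\subsection{Local Instances}

Fix a regular family $R$ and a parity automaton recognising it. The \emph{type} $\tau(p,x,y)$ is the set of states from which the automaton accepts $(p,x,y)$. Let $Q$ be the power set of the set of states. Having a given type is a regular property. If subtrees at the nodes of any anti-chain are replaced by trees of the same types, the type is preserved, since accepting runs can be modified accordingly. The transitions of the automaton determine the type of a tree from its root label and the types of its two immediate subtrees. Hence the labels on $\seg\varepsilon u$ determine a map $c_u(p,x,y)\colon Q\to Q$ with
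\[
\tau(p,x,y)=c_u(p,x,y)\bigl(\tau(p\res u,x\res u,y\res u)\bigr)\,.
\]

\begin{definition}
For $F\subseteq Q$, put $x\leq_p^Fy$ if $\tau(p,x,y)\in F$. The pair $(p,F)$ is an \emph{instance} if $\leq_p^F$ is a linear preordering, and we then identify it with this preordering. A \emph{local instance} of $(p,F)$ at a node $u$ is a pair
\[
\bigl(p\res u,\ c_u(p,x,x)^{-1}(F)\bigr)\,,
\]
where $x$ is any tree. An instance is \emph{small} if it has at most $K=|Q|^2$ classes under $\equiv$, and \emph{large} otherwise.
\end{definition}

\noindent The members of $R$ are the instances $(p,F_0)$, where $F_0$ consists of the types containing the initial state. The local instance above is the inverse image of $\leq_p^F$ under $s\mapsto x[u/s]$. It is therefore an instance, and it embeds into $(p,F)$. There are at most $2^{|Q|}$ local instances at each node. The local instances at $uv$ are exactly the local instances at $v$ of the local instances at $u$. All these notions are $\MSO$-definable from $p$.

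\begin{lemma}\label{lem:finite}
Let $D$ be a tree domain. Every instance is a finite union of boxes with one factor for each $v\in\partial D$, where this factor is contained in a local instance at $v$.
\end{lemma}

\begin{proof}
Classify trees $x$ by their labels on $D$ and by the types $\tau(p\res v,x\res v,x\res v)$ for $v\in\partial D$. These data determine $\tau(p,x,x)$, so the instance is a union of classes. Each of these classes is a box, with types as colours.
\end{proof}

\noindent The next lemma is related to the result of \cite{JKSS16} that tree-automatic presentations of scattered orderings use only countably many branches.

\begin{lemma}\label{lem:antichain}
If an instance has large local instances of rank at least $\alpha$ at infinitely many pairwise incomparable nodes, then its rank is at least $\alpha+1$.
\end{lemma}

\begin{proof}
Let $A_i$ be the image of the $i$-th of these local instances under its embedding $s\mapsto x_i[u_i/s]$. For $j\neq i$, all elements of $A_j$ have the subtree $x_j\res u_i$ at $u_i$. Give $x_i[u_i/s]$ the \emph{$j$-colour}
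\[
\bigl(\tau(p\res u_i,s,x_j\res u_i),\ \tau(p\res u_i,x_j\res u_i,s)\bigr)\,.
\]
Two elements of $A_i$ with the same $j$-colour compare in the same way with each element of $A_j$.

Consequently, at most $K$ classes meet both $A_i$ and $A_j$. As each $A_i$ meets more than $K$ classes, no two of them meet the same set of classes. There are thus infinitely many classes, which settles $\alpha=0$.

Let $\alpha\geq1$ and $n\in\Nat$. By Lemma~\ref{lem:rank}\,(1), for each $i\leq n$ there is $B_i\subseteq A_i$ of rank at least $\alpha$ on which all $j$-colours with $j\leq n$, $j\neq i$, are constant. For $i\neq j$, all comparisons between $B_i$ and $B_j$ have the same outcome. This outcome is not $\equiv$, because $B_i$ meets more than one class. Hence the $B_i$ are linearly ordered by $\ll$.
\end{proof}

\subsection{Decomposition Along a Branch}

Consider an instance $L=(p,F)$ and a branch $\pi$. The local instances at the side nodes of $\pi$ are the \emph{side instances}. A \emph{cap} is a set $\{x\in L\mid x\res\pi_n=s\}$ with $n\in\Nat$ and $s$ a tree. Apply Lemma~\ref{lem:finite} to $D=\{\pi_0,\dotsc,\pi_{n-1}\}$ and fix the coordinate at $\pi_n$. By Proposition~\ref{prop:box},
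\begin{equation}\label{eq:caps}
\text{the rank of a cap is at most a finite natural sum of ranks of side instances.}
\end{equation}
The following theorem passes from the caps to the whole instance. Its proof takes the rest of this section.

\begin{theorem}\label{thm:branch}
From the automaton one can compute a number $N$ and $\MSO$-formulae $\Psi_F(p,\pi)$ such that the following holds for all instances $L=(p,F)$, branches $\pi$, and ordinals $\gamma\geq1$.
\begin{enumerate}
\item If $L$ is scattered and all caps have rank below $\gamma$, then $\rk(L)\leq\gamma\otimes N$.
\item If all side instances are scattered, then $L$ is scattered if, and only if, $\Psi_F(p,\pi)$ holds.
\end{enumerate}
\end{theorem}

Two trees $x$ and $y$ \emph{share a tail} if $x\res\pi_n=y\res\pi_n$ for some $n$. A tuple $\bar z$ of trees is a \emph{basis} if every element of $L$ is $\equiv$-equivalent to a tree which shares a tail with some $z_j$. The next lemma and its shuffling argument are modelled on the countability criterion in \cite{KRB08}.

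\begin{lemma}\label{lem:basis}
From the automaton one can compute $M$ such that every scattered instance has a basis of length $M$ along every branch.
\end{lemma}

\begin{proof}
The \emph{trace} of $(x,y)$ is the $\omega$-word whose $n$-th letter records the label of $(p,x,y)$ at $\pi_n$, the last bit of $\pi_{n+1}$, and the type of the subtree of $(p,x,y)$ at the sibling of $\pi_{n+1}$. A word automaton reading the trace can guess a run along $\pi$. Hence $\tau(p,x,y)$ is determined by the membership of the trace in finitely many $\omega$-regular languages which depend only on the automaton. Compute a morphism $h$ into a finite semigroup such that the membership of any product $w_0w_1\dotsm$ of non-empty words in these languages depends only on the sequence of the $h(w_i)$ (cf.~\cite{PP04}). Let $M$ be the size of this semigroup.

Call $x,y\in L$ \emph{linked} if each of them is equivalent to a tree sharing a tail with the other. We show that among any $M+1$ elements of $L$ two are linked. A maximal set of pairwise unlinked elements, padded to length $M$, is then a basis.

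By Ramsey's theorem, there are $n_0<n_1<\dotsb$ such that, for each ordered pair of the given elements, all factors $[n_k,n_\ell)$ of its trace have the same image under $h$. These images are idempotent. For two distinct given elements $x$ and $y$, the pairs $(x,x)$ and $(y,y)$ yield the same idempotent $e$. Let $f$ and $g$ be the idempotents for $(x,y)$ and $(y,x)$. The image $s$ of the prefix $[0,n_1)$ of the trace of $(x,x)$ satisfies $se=s$.

For $I\subseteq\Nat_+$, let $x_I$ agree with $y$ on the segments $\seg{\pi_{n_k}}{\pi_{n_{k+1}}}$ with $k\in I$, and with $x$ elsewhere. The trace of $(x_I,x_I)$ factorises with images $s,e,e,\dotsc$, so $x_I\in L$. Suppose that $I\subseteq J$ and that $J\setminus I$ is infinite and co-infinite. After regrouping, the traces of $(x_I,x_J)$ and $(x_J,x_I)$ factorise with images
\[
s,f,e,f,e,\dotsc\qquad\text{and}\qquad s,g,e,g,e,\dotsc
\]
Thus $x_I$ and $x_J$ compare in the same way for all such $I$ and $J$. This comparison cannot be strict. Otherwise, for an enumeration $(q_k)_{k\geq1}$ of $\Rat$, the sets $\{2k\mid q_k<r\}$ with $r\in\Rat$ would yield a copy of $\Rat$ in $L$. Therefore $x=x_\emptyset\equiv x_{2\Nat_+}\equiv x_{\Nat_+}$, and the last tree shares a tail with $y$. By symmetry, $x$ and $y$ are linked.
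\end{proof}

Now let $L$ be any instance with a basis $z_1,\dotsc,z_M$. The \emph{profile} of a tree $s$ at level $n$ consists of the types $\tau(p\res\pi_n,s,s)$ and $\tau(p\res\pi_n,s,z_j\res\pi_n)$ for $j=1,\dotsc,M$. A \emph{cell} of level $n$ is given by a profile and a set $G\subseteq Q$ such that the trees of this profile at level $n$ form a non-empty set which is linearly preordered by $\leq^G_{p\res\pi_n}$. We identify the cell with this preordering. Each level has at most
\[
N=|Q|^{M+1}\,2^{|Q|}
\]
cells. A cell of level $n$ \emph{occurs} in $Y\subseteq L$ if some map $s\mapsto x[\pi_n/s]$ embeds it into $Y$.

\begin{lemma}\label{lem:cell}
Let $a<b$ in $L$. For every sufficiently large $n$ there are a non-empty cap $P$ and a cell $T$ of level $n$ occurring in $(a,b]$ such that $\rk(a,b]\leq\rk(P)\oplus\rk(T)$.
\end{lemma}

\begin{proof}
After replacing $a$ and $b$ by equivalent trees, both $a\res\pi_n$ and $b\res\pi_n$ are among the $z_j\res\pi_n$ for all large $n$. Regard a tree $y$ as the pair formed by its restriction to $\seg\varepsilon{\pi_n}$ and its subtree at $\pi_n$. Classify the first component by the maps $c_{\pi_n}(p,y,y)$, $c_{\pi_n}(p,y,a)$, and $c_{\pi_n}(p,y,b)$, and the second by its profile. These data determine whether $y\leq b$ and $y\not\leq a$. So $(a,b]$ is a finite union of products of two classes, and one of these products has the same rank as $(a,b]$. It is a box with the colourings $c_{\pi_n}$ and $\tau$. Its first factor embeds into a cap, and its second factor is a cell occurring in $(a,b]$. Apply Proposition~\ref{prop:box}.
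\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
(1) Fix a basis by Lemma~\ref{lem:basis} and suppose that $\rk(L)>\gamma\otimes N$. By Lemma~\ref{lem:rank}\,(4), there is an interval of rank $\gamma\otimes i$ for each $i=0,\dotsc,N$. Lemma~\ref{lem:cell} gives cells $T_0,\dotsc,T_N$ of one common level with
\[
\rk(T_i)\leq\gamma\otimes i<\gamma\oplus\rk(T_i)\,.
\]
For $i<j$ we obtain $\gamma\oplus\rk(T_i)\leq\gamma\otimes j<\gamma\oplus\rk(T_j)$. These $N+1$ cells are thus distinct, a contradiction.

(2) Given a basis and a set of cells of arbitrary levels, call an interval $(a,b]$ \emph{marked} if one of these cells occurs in it. The set of cells is \emph{splitting} if some interval is marked and every marked interval $(a,b]$ contains an element $c$ for which $(a,c]$ and $(c,b]$ are both marked. Let $\Psi_F$ state that there is a basis of length $M$ without a splitting set. A set of cells is described by $N$ subsets of $\pi$, so this is expressible in $\MSO$.

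Marked intervals are non-empty. Hence a splitting set yields a copy of $\Rat$ by repeated subdivision. Together with Lemma~\ref{lem:basis}, this shows that $\Psi_F$ holds if $L$ is scattered.

Suppose that $L$ is not scattered and consider any basis of length $M$. All caps are scattered by \eqref{eq:caps}. Take the set of all non-scattered cells. By Lemma~\ref{lem:cell}, the marked intervals are exactly the non-scattered ones. Such an interval exists, and each of them can be divided into two non-scattered intervals. This set of cells is therefore splitting, and $\Psi_F$ fails.
\end{proof}

\section{$\omega$-Tree-Automatic Linear Orderings}

This section proves the main result.

\begin{theorem}\label{thm:main}
Let $\struct A$ be an $\omega$-tree-automatic linear ordering. Then
\[
\FC(\struct A)<\omega^\omega\qquad\text{or}\qquad\FC(\struct A)=\omega_1\,.
\]
All of these values occur, even for injective presentations.
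\end{theorem}

\noindent By Lemma~\ref{lem:rank}\,(5), we have to study the scattered members of the interval family. We show that they form a regular set and that their ranks are controlled by a branching complexity. If this complexity exceeds a certain threshold, regularity allows us to pump the end points of an interval without losing scatteredness. First, we exhibit the exceptional value.

\begin{example}\label{ex:omega1}
Identify $\Rat$ with the set of nodes in the infix order. For distinct well-ordered sets $X,Y\subseteq\Rat$, put $X<Y$ if the least element of their symmetric difference belongs to $Y$. This is the classical ordering of a Hahn product. It is transitive because any three such sets lie in one well-ordered set. Order the pairs $(X,q)$ with $X$ well-ordered and $q\in X$ first by $X$ and then by $q$. This ordering is $\MSO$-definable and so has an injective presentation. Each set $\{X\}\times X$ is convex, and every countable ordinal is the order type of some $X$. By Lemma~\ref{lem:rank}\,(5), the $\FC$-rank is at least $\omega_1$.
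\end{example}

\subsection{Scattered Members of Regular Families}

\begin{theorem}\label{thm:scattered}
For every $F\subseteq Q$, the set of trees $p$ for which $(p,F)$ is a scattered instance is effectively regular. Every scattered instance has rank below $\omega_1$ and hence is countable. In particular, both claims hold for the members of any regular family.
\end{theorem}

\noindent The proof uses the following induction principle.

\begin{lemma}\label{lem:induction}
Let $\mathcal P$ be a class of instances containing the small ones. Suppose that a scattered instance belongs to $\mathcal P$ whenever, for some branch, all its side instances do. Then $\mathcal P$ contains all scattered instances.
\end{lemma}

\begin{proof}
Call a scattered instance outside $\mathcal P$ \emph{bad}, and suppose that $L$ is a bad instance of least rank $\alpha$. Every bad instance has bad local instances at two incomparable nodes. Otherwise, the nodes carrying its bad local instances would lie on one branch, and all side instances of this branch would be in $\mathcal P$. Starting with $L$, keep one of the two nodes and repeat the argument within the local instance at the other. This produces bad local instances of $L$ on an infinite anti-chain. They are large and have rank at least $\alpha$. Lemma~\ref{lem:antichain} gives $\rk(L)>\alpha$, a contradiction.
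\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
Let $\mathcal P$ be the least class which contains the small instances and contains an instance $(p,F)$ whenever there is a branch $\pi$ such that $\Psi_F(p,\pi)$ holds and all side instances belong to $\mathcal P$. By Theorem~\ref{thm:branch}\,(2) and Lemma~\ref{lem:induction}, $\mathcal P$ is the class of scattered instances. For fixed $p$, let the pair $(u,G)$ stand for $(p\res u,G)$. The two rules refer only to subtrees. Hence $(p,F)\in\mathcal P$ iff $(\varepsilon,F)$ belongs to every set of such pairs which is closed under the rules. A set of pairs is a finite tuple of sets of nodes, so this is an $\MSO$-condition.

For the second claim, apply Lemma~\ref{lem:induction} to the instances of rank below $\omega_1$. A branch has countably many side instances. If they have ranks below $\omega_1$, then \eqref{eq:caps} gives a countable bound on the ranks of all caps, and Theorem~\ref{thm:branch}\,(1) applies.
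\end{proof}

\subsection{Cores and Their Branching Complexity}

The \emph{core} of an instance is the set $S$ of nodes at which it has a large local instance. It is a binary tree, and $S\res u$ is the union of the cores of the finitely many local instances at $u$.

\begin{proposition}\label{prop:core}
Let $S$ be a binary tree with $\CB(S)\leq d\in\Nat$. There is an ordinal $\beta<\omega^d$ such that every scattered instance whose core is contained in $S$ has rank at most $\beta$.
\end{proposition}

\begin{proof}
We use induction on $d$.

\subparagraph*{Base case.} $d=0$.\\
The tree $S$ is finite and all local instances at $\partial S$ are small. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:box}, we can take $\beta=0$.

\subparagraph*{Inductive step.} From $d$ to $d+1$.\\
Take $D$ from Lemma~\ref{lem:cut} and consider a local instance at $v\in\partial D$. By induction, either its rank is below $\omega^d$, or it has a branch whose side instances all have rank below $\omega^d$. In the second case, all caps have rank below $\omega^d$ by \eqref{eq:caps}. In both cases, the rank is at most $\omega^d\cdot N$, by Theorem~\ref{thm:branch}\,(1). By Lemma~\ref{lem:finite} and Proposition~\ref{prop:box}, we can take $\beta=\omega^d\cdot N\cdot|\partial D|$.
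\end{proof}

\begin{proposition}\label{prop:dichotomy}
Given a regular family, one can compute $d\in\Nat$ such that exactly one of the following holds, and one can decide which.
\begin{enumerate}
\item[(a)] Every scattered member has a core of branching complexity at most $d$ and rank below $\omega^d$.
\item[(b)] The ranks of the scattered members are cofinal in $\omega_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:scattered}, we can construct a parity automaton $\mathcal B$ which has, for each $F$, a state accepting exactly the trees $p$ for which $(p,F)$ is a large scattered instance. The \emph{kind} of such an instance consists of $F$, the set of states of $\mathcal B$ accepting $p$, and the set
\[
\Delta(p)=\{\tau(p,x,x)\mid x\text{ is a tree}\}\,.
\]
Compute an upper bound $d$ on the number of kinds. Write $\kappa\to\kappa'$ if some instance of kind $\kappa$ has local instances of kind $\kappa'$ at infinitely many pairwise incomparable nodes.

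\subparagraph*{Step 1.} \emph{Let $\kappa\to\kappa'$ and let $(p_i,G)$, $i\in\Nat$, be instances of kind $\kappa'$. Then some instance of kind $\kappa$ has these as local instances at pairwise incomparable nodes.}

Let $(p,F)$ witness $\kappa\to\kappa'$ by nodes $u_i$ and trees $x_i$ with $c_{u_i}(p,x_i,x_i)^{-1}(F)=G$. Obtain $p^*$ from $p$ by replacing each $p\res u_i$ by $p_i$. The same states of $\mathcal B$ accept $p$ and $p^*$, so $(p^*,F)$ is a large scattered instance. Since $\Delta(p\res u_i)=\Delta(p_i)$, we can change the subtrees of any tree $x$ at the $u_i$ to obtain a tree $x^*$ such that $(p,x,x)$ and $(p^*,x^*,x^*)$ have the same type at each $u_i$. They then have the same type at every node which is not a proper extension of some $u_i$. Together with the symmetric argument, this gives $\Delta(p^*)=\Delta(p)$. It also gives $c_{u_i}(p^*,x_i^*,x_i^*)=c_{u_i}(p,x_i,x_i)$. Thus $(p^*,F)$ has kind $\kappa$ and has the local instance $(p_i,G)$ at $u_i$.

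\subparagraph*{Step 2.} \emph{If the core $S$ of a scattered instance satisfies $\CB(S)>e\in\Nat$, then a $\to$-path with $e$ edges starts at its kind.}

The instance is large because $S\neq\emptyset$, which settles $e=0$. If $\CB(S)>e+1$, then $[S]^{(e)}$ is infinite. Hence there is an infinite anti-chain of nodes $u$ with $\CB(S\res u)>e$. Each of them carries a local instance whose core has complexity greater than $e$. Infinitely many of these have the same kind, and the claim follows by induction.

\subparagraph*{Step 3.} Suppose that some scattered member has a core of complexity greater than $d$. The path from Step~2 repeats a kind. So an infinite path $\kappa_0\to\kappa_1\to\dotsb$ starts at the kind of this member. By induction on $\alpha<\omega_1$, every $\kappa_j$ has an instance of rank at least $\alpha$. Indeed, this is clear for $\alpha=0$. At a successor, use Step~1 and Lemma~\ref{lem:antichain}. At a limit, choose a sequence $(\alpha_i)$ cofinal in $\alpha$ and apply Step~1 to instances of kind $\kappa_{j+1}$ of rank at least $\alpha_i$. Every instance of kind $\kappa_0$ has the form $(p,F_0)$ and so is a scattered member. Thus (b) holds.

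If there is no such member, (a) holds by Proposition~\ref{prop:core}. For fixed $d$, the condition $\CB(S)>d$ is $\MSO$-definable. By Theorem~\ref{thm:scattered}, the case distinction is therefore decidable.
\end{proof}

\subsection{Proof of the Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:dichotomy} to the interval family of a presentation of $\struct A$. By Lemma~\ref{lem:rank}\,(5), we have $\FC(\struct A)\leq\omega^d$ in case (a). In case (b), the same lemma and Theorem~\ref{thm:scattered} give $\FC(\struct A)=\omega_1$. The latter value is attained by Example~\ref{ex:omega1}. Each $\alpha<\omega^\omega$ is attained by the ordinal $\omega^\alpha$, which is tree-automatic \cite{Del04}.
\end{proof}

\noindent In particular, the bound $\omega^\omega$ holds whenever $\struct A$ is countable or scattered. The result of \cite{Hus13} on bounded branching complexity extends as well.

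\begin{corollary}\label{cor:branching}
Let $k\geq1$ and $\CB(S)\leq k$. If $\struct A$ has an $\omega$-tree-automatic presentation in which all names carry one fixed letter outside $S$, then $\FC(\struct A)<\omega^k$.
\end{corollary}

\begin{proof}
In the interval family, a local instance at a node outside $S$ has at most one element. Hence the cores of all members lie in $S$. Proposition~\ref{prop:core} and Lemma~\ref{lem:rank}\,(5) give $\FC(\struct A)\leq\beta+1<\omega^k$.
\end{proof}

\noindent A structure is \emph{$\omega^k$-automatic} if it is presented by automata on words of length $\omega^k$. The translation of such presentations into trees in \cite{FT12} uses only the nodes with fewer than $k$ occurrences of $1$, and these form a binary tree of complexity $k$. Thus $\omega^k$-automatic linear orderings have $\FC$-rank below $\omega^k$. For ordinals, the matching presentations are given in \cite{FT13}, and we obtain the answer to the question raised there.

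\begin{corollary}
With non-injective presentations allowed, an ordinal is $\omega$-tree-automatic if, and only if, it is below $\omega^{\omega^\omega}$. For $k\geq1$, it is $\omega^k$-automatic if, and only if, it is below $\omega^{\omega^k}$.
\end{corollary}

\section{Computing the Rank}

In this section, we make Theorem~\ref{thm:main} fully effective. Ordinals below $\omega^\omega$ are given in Cantor normal form.

\begin{theorem}\label{thm:compute}
Given an $\omega$-tree-automatic presentation of a linear ordering $\struct A$, one can compute $\FC(\struct A)$.
\end{theorem}

\noindent The proof expresses lower bounds on the rank in the logic $\WU$. In this logic, set variables range over finite sets, and $\mathsf UW\,\psi(W)$ states that $\psi$ holds for arbitrarily large finite sets $W$. We use the following consequence of the decidability of $\WU$ with path quantifiers.

\begin{theorem}[Boja\'nczyk {\cite[Theorem~1 and the discussion of $\MSO$]{Boj14}}]\label{thm:boj}
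It is decidable whether a given regular language of infinite trees contains a tree satisfying a given $\WU$-sentence.
\end{theorem}

\subsection{Names of Finite Support}

We regard a tuple of finite sets of nodes as a tree of finite \emph{support}, the support being the set of nodes with a non-zero label. Over a tree $t$, a $\WU$-formula $\phi(x,y)$ then defines a relation $\phi^t$ on trees of finite support. We call $\phi$ \emph{admissible} for $t$ if $\phi^t$ is a scattered linear preordering and the supports of its elements all lie in one binary tree of finite branching complexity.

\begin{lemma}\label{lem:support}
Given a regular family in case (a) of Proposition~\ref{prop:dichotomy}, one can compute a regular language $\mathcal C$ and a formula $\phi$, admissible for all $t\in\mathcal C$, such that the $\phi^t$ with $t\in\mathcal C$ present exactly the same linear orderings as the scattered members.
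\end{lemma}

\begin{proof}
A tree $y$ is a \emph{patchwork} of $z_1,\dotsc,z_m$ over a binary tree $S$ if there is a tree domain $D\subseteq S$ with $y\res v\in\{z_1\res v,\dotsc,z_m\res v\}$ for all $v\in\partial D$. The tuple $\bar z$ \emph{generates} an instance over $S$ if each element is equivalent to such a patchwork. Put
\[
\ell=2^{|Q|}\,,\qquad m_0=\ell K\,,\qquad m_{e+1}=\ell(M+\ell m_e)\,.
\]
We claim that a scattered instance whose core lies in $S$, where $\CB(S)\leq e$, is generated over $S$ by $m_e$ trees.

We use the following \emph{gluing} step. Let $V$ be an anti-chain such that each local instance at each $v\in V$ is generated over $S\res v$ by $m$ trees. There are $\ell m$ trees whose subtrees at each $v\in V$ include all these generators. In any element of the instance, we can then replace the subtrees at finitely many nodes of $V$ by patchworks, one after another, without changing its $\equiv$-class.

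A small instance is generated by $K$ trees, with $D=\emptyset$. For $e=0$, the claim thus follows by gluing at $\partial S$. For $e+1$, take $D$ from Lemma~\ref{lem:cut}. By gluing at $\partial D$, it suffices to generate each local instance at $v\in\partial D$ by $M+\ell m_e$ trees. If $\CB(S\res v)\leq e$, induction applies. Otherwise, let $\pi\subseteq S\res v$ be the branch from Lemma~\ref{lem:cut}. Take a basis along $\pi$, together with the $\ell m_e$ trees obtained by gluing at the side nodes of $\pi$. Every element is equivalent to one whose subtree at some $\pi_n$ comes from the basis. Replacing the subtrees at the first $n$ side nodes turns it into a patchwork. This proves the claim.

Let $\mathcal C$ consist of the trees which encode a parameter $p$ with $R_p$ scattered, its core $S$, a generating tuple $\bar z$ of length $m_d$, and, at each node $v$, all types $\tau(p\res v,z_i\res v,z_j\res v)$. This language is effectively regular by Theorem~\ref{thm:scattered}. Name a patchwork by its labels on $D$ and the chosen indices on $\partial D$. The support of such a name lies in $\{\varepsilon\}\cup S\{0,1\}$, which has the same branches as $S$. For two names with domains $D$ and $D'$, the types of the pair of patchworks at the nodes of $\partial(D\cup D')$ can be read off the labels. The type at the root follows by a finite bottom-up evaluation. Hence the comparison of patchworks is definable with quantifiers over finite sets.
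\end{proof}

\subsection{A Lower Bound for Boxes}

We need a partial converse to Proposition~\ref{prop:box}. The point is that the required rank of the factors does not depend on their number.

\begin{lemma}\label{lem:lower}
Let $\gamma\geq1$ be an ordinal. Consider a box with $n=2^r$ factors, each coloured by at most $C$ colours and of rank at least $\gamma\cdot C^2$. Then the box has rank at least $\gamma\cdot(r+1)$.
\end{lemma}

\begin{proof}
After choosing representatives, we may assume that the factors $A_i$ are linear orderings. Fix $i$. For $a<a'$ in $A_i$, let $f(a,a')$ be the following map on the triples $(j,b,b')$ with $j\neq i$ and $b<b'$ in $A_j$. Its value is $-1$, $0$, or $1$ according as $(a',b)$ is smaller than, equivalent to, or greater than $(a,b')$ in $A_i\times A_j$. The map $f(a,a')$ depends only on the colours of $(a,a')$ and $(a',a)$, so $f$ takes at most $C^2$ values. Enlarging the interval between $a$ and $a'$ can only increase $f(a,a')$ in the pointwise order.

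We show by induction on $h\geq1$ that a set $B\subseteq A_i$ of rank at least $\gamma\cdot h$, on whose pairs $f$ takes at most $h$ values, has a subset of rank at least $\gamma$ on whose pairs $f$ is constant. Let $h>1$ and let $\mu$ be a minimal value of $f$ on $B$. If $f(a,a')=\mu$ for some interval $(a,a']$ of $B$ of rank at least $\gamma$, this interval is as required. Otherwise, all pairs with value $\mu$ are $\sim_\gamma$-equivalent in $B$. A set of representatives of $B\cond\gamma$ then omits $\mu$ and has rank at least $\gamma\cdot(h-1)$ by Lemma~\ref{lem:rank}\,(6), so induction applies.

Choose such a homogeneous set $B_i\subseteq A_i$ for each $i$. For $i\neq j$, the comparison of $(a,b')$ with $(a',b)$ depends neither on $a<a'$ in $B_i$ nor on $b<b'$ in $B_j$. It is strict, since otherwise $a<a'<a''$ would give $(a',b)\equiv(a,b')\equiv(a'',b)$. Say that $i$ \emph{dominates} $j$ if $(a,b')<(a',b)$. Of any two indices, one dominates the other.

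We finally show by induction on $s\leq r$ that any $2^s$ of the $B_i$ form a box of rank at least $\gamma\cdot(s+1)$. This is clear for $s=0$. Among $2^{s+1}$ indices, some $i$ dominates a set $J$ of $2^s$ others. Put $P=\prod_{j\in J}B_j$. Each $\sim_1$-class of $B_i$ is isomorphic to an interval of $\mathbb Z$. Colouring positions modulo $n+1$, we find $B_i'\subseteq B_i$ of rank at least $\gamma$ such that at least $n$ elements of $B_i$ lie between any two elements of $B_i'$. Then
\[
\{a\}\times P\ll\{a'\}\times P\qquad\text{for all $a<a'$ in $B_i'$.}
\]
Indeed, we can change the coordinates in $J$ one at a time, each time also increasing coordinate $i$. Every such step is strictly increasing, by monotonicity or by domination. Lemma~\ref{lem:rank}\,(7) completes the induction.
\end{proof}

\subsection{Defining the Rank}

\begin{proposition}\label{prop:define}
Given a $\WU$-formula $\phi(x,y)$ and $\alpha<\omega^\omega$, one can compute a $\WU$-sentence which, on every tree $t$ for which $\phi$ is admissible, expresses $\rk(\phi^t)\geq\alpha$.
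\end{proposition}

\noindent The essential step is from $\omega^k$ to $\omega^{k+1}$. For this, we use the compositionality of $\WU$ (cf.~\cite{Par18}). From $\phi$ one can compute a finite set $\Theta$ of $\WU$-definable \emph{$\phi$-types} which partition the triples $(t,x,y)$ and determine the truth of $\phi$. The $\phi$-type of a triple is a computable function of its root label and the $\phi$-types of its two immediate subtrees. These types are constructed by induction on $\phi$. At a quantifier, one records which types of the subformula are realised by some finite set, and which by arbitrarily large ones.

Let $\phi$ be admissible for $t$ and put $L=\phi^t$. The labels of $(t,x,y)$ on a segment $\seg uv$ induce a map $c_{u,v}(x,y)\colon\Theta\to\Theta$, which sends the $\phi$-type at $v$ to that at $u$. This map is $\WU$-definable, by evaluation along the path from $v$ to $u$. For $x\in L$, let $L_{u,v}(x)$ be the set of trees $y$ of finite support which agree with $x$ outside $\seg uv$ and satisfy $c_{u,v}(y,y)=c_{u,v}(x,x)$. This is a subset of $L$.

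Fix $\gamma=\omega^k$ and $C=|\Theta|^{|\Theta|}$. The segment $\seg uv$ is \emph{heavy} for $x$ if $\rk(L_{u,v}(x))\geq\gamma\cdot C^2$, and \emph{light} otherwise. Empty segments are light. A \emph{heavy chain} of length $n$ for $x$ is a sequence $u_0\prec\dotsb\prec u_n$ such that all $\seg{u_i}{u_{i+1}}$ are heavy for $x$.

\begin{lemma}\label{lem:heavy}
We have $\rk(L)\geq\omega^{k+1}$ if, and only if, for every $n$ some $x\in L$ has a heavy chain of length $n$.
\end{lemma}

\begin{proof}
Given a heavy chain of length $2^r$ for $x$, vary $x$ independently on its segments while keeping their diagonal colours. This gives a box in $L$, which has rank at least $\gamma\cdot(r+1)$ by Lemma~\ref{lem:lower}. The ``if''-part follows.

For the converse, suppose that no element has a heavy chain of length $n\geq1$. Let $S$ be a binary tree of finite branching complexity containing all supports. Label each node $v$ of $t$ additionally by the $\phi$-type of $(t\res v,0,0)$. With this parameter, $L$ is $\MSO$-definable by bottom-up evaluation. It is therefore a member of a regular family, and Theorem~\ref{thm:branch} applies to its local instances. Local instances at nodes outside $S$ have at most one element.

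Consider a node $u$, a tree domain $D$, and $x\in L$. We claim that, if no heavy chain of length $j\geq1$ for $x$ starts at $u$, then the subtree at $u$ can be partitioned into at most $4^j$ pieces of the following forms: light segments with both ends in $u(D\cup\partial D)$, single nodes of $uD$, and full subtrees at nodes of $u\,\partial D$. To see this, choose a maximal $w\in u(D\cup\partial D)$ for which $\seg uw$ is light. If $w\in u\,\partial D$, two pieces suffice. Otherwise, $\seg u{w0}$ and $\seg u{w1}$ are both heavy. Then $j\geq2$, and no heavy chain of length $j-1$ starts at $w0$ or $w1$. By induction, $2+2\cdot4^{j-1}\leq4^j$ pieces suffice.

Take such a partition for $j=n$. Keep $x$ fixed outside the subtree at $u$ and on the single nodes, and vary it on the other pieces while keeping their diagonal colours. Here the colours of full subtrees are their $\phi$-types. This gives a box containing $x$. Each factor either comes from a light segment or is contained in a local instance at a node of $u\,\partial D$. As $x$ ranges over the image of one local instance at $u$, only finitely many boxes arise. Proposition~\ref{prop:box} thus yields the following for every integer $c\geq C^2$.
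\begin{itemize}
\item[$(*)$] If all local instances at the nodes of $u\,\partial D$ have rank at most $\gamma\cdot c$, then every local instance at $u$ has rank at most $\gamma\cdot c\cdot4^n$. The same bound holds for the subset with a prescribed subtree at one of these nodes, without any assumption at that node.
\end{itemize}
Notice that this bound does not depend on $D$. Put
\[
c_0=C^2\,4^n\qquad\text{and}\qquad c_{e+1}=(c_e\,4^n+1)\,N\,4^n\,.
\]
We show by induction on $e$ that every local instance at a node $u$ with $\CB(S\res u)\leq e$ has rank at most $\gamma\cdot c_e$. For $e=0$, apply $(*)$ with $D=S\res u$. For $e+1$, take $D$ from Lemma~\ref{lem:cut} for $S\res u$ and consider a local instance at a node of $u\,\partial D$. By induction, either its rank is at most $\gamma\cdot c_e$, or it has a branch whose side instances all obey this bound. In the second case, $(*)$ bounds the ranks of all its caps by $\gamma\cdot c_e\cdot4^n$. In both cases, its rank is at most $\gamma\cdot(c_e4^n+1)\cdot N$, by Theorem~\ref{thm:branch}\,(1). Another application of $(*)$ completes the induction. For $u=\varepsilon$ we obtain $\rk(L)<\omega^{k+1}$.
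\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:define}]
We construct the sentences by recursion on $\alpha$, for all formulae at once. Additional free variables may be treated as part of the labelling of $t$. Definable subsets and definable condensations of $\phi^t$ are again given by admissible formulae.

The case $\alpha=0$ is trivial. For $\alpha=1$, state that no finite set of nodes contains the supports of representatives of all $\equiv$-classes.

Suppose that the construction is available for $\alpha,\beta\geq1$. By Lemma~\ref{lem:rank}\,(2), applying it to intervals defines $\sim_\alpha$. By Lemma~\ref{lem:rank}\,(6), the sentence for $\beta$ and the preordering ``$x\leq y$ or $x\sim_\alpha y$'' is then a sentence for $\alpha+\beta$.

Suppose that it is available for $\omega^k$, and hence for $\omega^k\cdot C^2$. Applying it to $L_{u,v}(x)$ defines heaviness. By Lemma~\ref{lem:heavy}, a sentence for $\omega^{k+1}$ is $\mathsf UW\,\psi(W)$, where $\psi$ states that $W$ is a heavy chain for some element of $\phi^t$. These cases cover all Cantor normal forms below $\omega^\omega$.
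\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
By Proposition~\ref{prop:dichotomy}, we can decide whether $\FC(\struct A)=\omega_1$. Assume that it is not. For any family in case (a) and any $\alpha<\omega^\omega$, we can decide whether some scattered member has rank at least $\alpha$, by Lemma~\ref{lem:support}, Proposition~\ref{prop:define}, and Theorem~\ref{thm:boj}. For the interval family $R$, this decides whether $\FC(\struct A)>\alpha$.

We also have to decide whether $\FC(\struct A)\geq\lambda$ for a limit $\lambda<\omega^\omega$. The sums $R_{p_0}+R_{p_1}+\dotsb$ form a regular family. Its parameter carries $p_i$ at the node $0^i1$, and an element of the $i$-th summand is written at the same node, with a new letter elsewhere. Such a sum is scattered iff all its summands are. If all summands have rank at most $\beta$, the sum has rank at most $\beta+1$ by Lemma~\ref{lem:rank}\,(1,2). Hence this family is in case (a), and if $\FC(\struct A)<\lambda$, all its scattered members have rank below $\lambda$. If $\FC(\struct A)\geq\lambda$, we can choose scattered summands whose ranks are not bounded below $\lambda$, and the sum has rank at least $\lambda$. So $\FC(\struct A)\geq\lambda$ is decidable as well.

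It remains to enumerate the ordinals $\alpha<\omega^\omega$ until one is found for which $\FC(\struct A)\geq\alpha$ holds and $\FC(\struct A)>\alpha$ fails.
\end{proof}

\end{document}
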